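# Sobolev norm growth for the SQG equation from one Taylor coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Nazarov proved that small data for the conservative surface quasi-geostrophic equation on the torus can produce arbitrarily large high Sobolev norms. We give a one-page proof of a stronger statement. For the datum $\varepsilon\sin x\,\sin^3y$, one Taylor coefficient of the solution at the origin satisfies the exact equation $c'=2\lambda c$. The rate $\lambda$ is bounded below by a positive constant, because the heat kernel of the circle is monotone.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, consider the SQG equation $\theta_t=u\cdot\nabla\theta$ with $u=\nabla^\perp(-\Delta)^{-1/2}\theta$. With $\nabla^\perp=(-\partial_y,\partial_x)$ it reads
$$
\theta_t=\psi_x\theta_y-\psi_y\theta_x,\qquad \psi=(-\Delta)^{-1/2}\theta. \tag{1}
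$$
The opposite sign convention is obtained by replacing $\theta$ with $-\theta$.

We use the standard local theory (see [CMT], and [MB, Ch. 3] for the energy method). A smooth mean-zero datum has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\theta(t)\|_{H^s}\to\infty$ as $t\uparrow T^*$ for every $s\ge3$.

**Theorem A** (Kiselev–Nazarov [KN]). *Let $s\ge 11$. For every $A>0$ there is $\theta_0$ with $\|\theta_0\|_{H^s}\le1$ such that the solution of (1) satisfies*
$$\limsup_{t\to\infty}\|\theta(t)\|_{H^s}\ge A.$$

Finite-time blow-up counts as growth here: the norm is taken to be infinite for $t\ge T^*$. This convention is implicit in [KN], which does not prove global existence, and explicit in [HK].

### Previous proofs

We know of three routes to Theorem A. The second and third prove stronger results, which imply it through the scaling $\theta\mapsto\varepsilon\theta(\cdot,\varepsilon t)$.

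* Kiselev and Nazarov [KN] perturb a stable shear flow and differentiate a weighted quadratic form in the Fourier coefficients. They show that the main term is coercive, estimate the cubic error, and conclude by interpolation and a three-case analysis.
* He and Kiselev [HK] construct solutions with $\sup_{t\le T}\|\nabla^2\theta(t)\|_{L^\infty}\ge e^{\gamma T}$, extending a result of Zlatoš [Z] for the 2D Euler equation. They estimate the near, intermediate and far parts of the Biot–Savart integral, and then follow a trajectory past a hyperbolic point up to a stopping time.
* Drivas, Elgindi and Jeong [DEJ, Theorem 3.10] obtain unbounded growth of $\nabla\theta$ from their theorem on the stability of twisting in Hamiltonian flows.

### The result

**Theorem 1.** *There is an absolute constant $\kappa>0$ such that, for every $\varepsilon>0$, the solution of (1) with*
$$\theta_0(x,y)=\varepsilon\sin x\,\sin^3y$$
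*satisfies*
$$
\partial_x\partial_y^3\theta(0,0,t)\ \ge\ 6\varepsilon\, e^{2\kappa\varepsilon t}\qquad\text{for all } 0\le t<T^*. \tag{2}
$$

**Theorem 1 implies Theorem A.** Fix any $s>5$ and choose $\varepsilon$ so that $\|\theta_0\|_{H^s}\le1$. If $T^*=\infty$, then (2) and the embedding $H^s\subset C^4$ give $\|\theta(t)\|_{H^s}\to\infty$ as $t\to\infty$. If $T^*<\infty$, the norm tends to infinity as $t\uparrow T^*$ by the local theory. So one trigonometric polynomial works for every $A$. ∎

### What is new and what is borrowed

Unbounded growth is already known from [HK] and [DEJ]. The contribution here is the proof, together with the bound (2), which holds at a fixed point and at every time for an explicit datum.

The geometry is borrowed. Data that are odd in both variables and have one sign on a quadrant go back to Bahouri and Chemin [BC]. Kiselev and Šverák [KS] used sign and area preservation to keep a hyperbolic flow strong for all time. Zlatoš [Z] used the degenerate profile $\sin^3\cdot\sin$ near the axes, and [HK] carried this scenario over to SQG.

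Two observations remove the estimates that those proofs need.

1. At the stagnation point itself, the *entire periodic* kernel for the strain is positive on the quadrant. So the Biot–Savart integral need not be split, and the datum need not be close to a patch.
2. The leading Taylor coefficient at that point obeys an *exact* linear equation. So there are no error terms to control and no trajectories to estimate.

The proof needs no stability theorem, interpolation, bootstrap or smallness condition.

## 2. Proof of Theorem 1

Besides the local theory, we use one classical fact. The heat kernel of the circle,
$$g_r(x)=\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-rn^2}e^{inx},\qquad r>0,$$
is even and satisfies
$$
g_r'(x)<0\qquad\text{for }0<x<\pi. \tag{3}
$$
Indeed, Jacobi's product formula [WW, §21.3] with $q=e^{-r}$ states that
$$2\pi g_r(x)=\prod_{n\ge1}(1-q^{2n})\,(1+2q^{2n-1}\cos x+q^{4n-2}).$$
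Each term of the product is positive and has negative derivative on $(0,\pi)$, so logarithmic differentiation gives (3). Remark 1 shows how to avoid this formula.

### Step 1. Symmetry

Let $Q=(0,\pi)^2$. Equation (1) is invariant under $\theta\mapsto-\theta(-x,y)$ and under $\theta\mapsto-\theta(x,-y)$. By uniqueness, $\theta$ stays odd in each variable, and hence so does $\psi$.

Being odd and $2\pi$-periodic, $\psi$ vanishes on the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$, so $u$ is tangent to them. The area-preserving flow that transports $\theta$ therefore preserves $Q$. For all $t<T^*$ we get
$$
0\le\theta\le\varepsilon\ \text{ on }Q,\qquad \int_Q\theta=\int_Q\theta_0=\frac83\,\varepsilon .
$$
Put $J=[\frac18,\pi-\frac18]$. The set $Q\setminus J^2$ has area less than $\pi/2$, so
$$
\int_{J^2}\theta\ \ge\ \Big(\frac83-\frac\pi2\Big)\varepsilon\ \ge\ \varepsilon. \tag{4}
$$

### Step 2. The strain at the origin is bounded below

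Let $\lambda(t)=\psi_{xy}(0,0,t)$. Apply the identity $|k|^{-1}=\pi^{-1/2}\int_0^\infty e^{-r|k|^2}r^{-1/2}\,dr$ to each term of the rapidly convergent Fourier series of $\theta$. This gives
$$
\lambda=\frac1{\sqrt\pi}\int_0^\infty I(r)\,\frac{dr}{\sqrt r},\qquad I(r):=\big(\partial_x\partial_y\,e^{r\Delta}\theta\big)(0,0). \tag{5}
$$
The operator $e^{r\Delta}$ is convolution with $g_r(x)g_r(y)$. Since $g_r'$ is odd and $\theta$ is odd in each variable,
$$
I(r)=4\int_Q g_r'(x)\,g_r'(y)\,\theta(x,y,t)\,dx\,dy .
$$
By (3), the integrand is nonnegative, and
$$m:=\min\{|g_r'(x)|:\ x\in J,\ 1\le r\le4\}>0.$$
Thus $I(r)\ge0$ for all $r$, and (4) gives $I(r)\ge4m^2\varepsilon$ for $1\le r\le 4$. By (5),
$$
\lambda(t)\ge\kappa\varepsilon\quad\text{for all }t<T^*,\qquad \kappa:=\frac{8m^2}{\sqrt\pi}. \tag{6}
$$

### Step 3. The Taylor coefficient

Write $\rho=\sqrt{x^2+y^2}$. By oddness, the Taylor expansions at the origin have the form
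$$
\psi=\lambda(t)\,xy+O(\rho^4),\qquad \theta=a(t)\,xy+b(t)\,x^3y+c(t)\,xy^3+O(\rho^6),
$$
with $a(0)=0$ and $c(0)=\varepsilon$. The Taylor coefficients of $\theta_t$ are the time derivatives of those of $\theta$. We only compare coefficients at a fixed time, so the implied constants may depend on $t$.

Equation (1) gives
$$
\theta_t=\lambda\,(y\theta_y-x\theta_x)+O\big(\rho^3|\nabla\theta|\big). \tag{7}
$$
The operator $y\partial_y-x\partial_x$ multiplies $x^jy^k$ by $k-j$. In particular it annihilates $xy$, so the right side of (7) is $O(\rho^4)$. Hence $a'=0$, and $a\equiv0$.

It follows that $\nabla\theta=O(\rho^3)$, so the remainder in (7) is $O(\rho^6)$. Comparing the coefficients of $xy^3$ now gives
$$
c'=2\lambda c .
$$
By (6),
$$c(t)=\varepsilon\exp\Big(2\int_0^t\lambda(\tau)\,d\tau\Big)\ge\varepsilon e^{2\kappa\varepsilon t}.$$
Since $\partial_x\partial_y^3\theta(0,0,t)=6c(t)$, this proves (2). ∎

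## 3. Remarks

**1. Avoiding the product formula.** Step 2 needs only that $I(r)\ge0$ for all $r$, and that (3) holds for $r\ge1$.

For the first, $h=e^{r\Delta}\theta$ solves the heat equation in $Q$ with zero boundary values. So $h\ge0$ in $Q$ by the maximum principle, and $I(r)=\lim_{x\downarrow0}h(x,x)/x^2\ge0$.

For the second, the inequality $|\sin nx|\le n\sin x$ on $(0,\pi)$ gives, for $r\ge1$,
$$
-\pi g_r'(x)=\sum_{n\ge1}ne^{-rn^2}\sin nx\ \ge\ e^{-r}\sin x\,\Big(1-\sum_{n\ge2}n^2e^{1-n^2}\Big)\ \ge\ \tfrac12e^{-r}\sin x .
$$

**2. Time of growth.** For fixed $s>5$ and $\|\theta_0\|_{H^s}=1$, the norm exceeds $A$ within time $O(\log A)$ as $A\to\infty$. The time scale indicated in [KN] is a power of $A$.

**3. Other active scalars.** Suppose $\psi=(-\Delta)^{-\beta}\theta$ with $\beta>0$. The only change is that the weight $r^{-1/2}/\sqrt\pi$ in (5) becomes $r^{\beta-1}/\Gamma(\beta)$. So (2) holds, with $\kappa=\kappa(\beta)$, for any smooth solution with our datum that is odd in each variable. This covers the generalized SQG equations and the 2D Euler equation ($\beta=1$).

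**4. Scope.** Theorem 1 contains Theorem A in full and extends it to $s>5$. It does not recover the growth of lower-order derivatives proved in [HK] and [DEJ], and it does not decide whether $T^*$ is finite.

## References

[BC] H. Bahouri and J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994), 159–181.

[CMT] P. Constantin, A. Majda and E. Tabak, *Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar*, Nonlinearity 7 (1994), 1495–1533.

[DEJ] T. D. Drivas, T. M. Elgindi and I.-J. Jeong, *Twisting in Hamiltonian flows and perfect fluids*, Invent. Math. 238 (2024); theorem numbering as in arXiv:2305.09582.

[HK] S. He and A. Kiselev, *Small-scale creation for solutions of the SQG equation*, Duke Math. J. 170 (2021), 1027–1041.

[KN] A. Kiselev and F. Nazarov, *A simple energy pump for the surface quasi-geostrophic equation*, Abel Symposia 7, Springer, 2012, 175–179; arXiv:1106.4591.

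[KS] A. Kiselev and V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014), 1205–1220.

[MB] A. Majda and A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[WW] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.

[Z] A. Zlatoš, *Exponential growth of the vorticity gradient for the Euler equation on the torus*, Adv. Math. 268 (2015), 396–403.
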